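\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\res{{\,\upharpoonright\,}}
\newcommand\RM{\mathbf{R}/\mathbf{M}}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\bz{\mathbf{0}}
\DeclareMathOperator{\fl}{fl}

\begin{document}

\title[On the density of $\mathbf{R}/\mathbf{M}$]{On the density of the r.e.\ degrees modulo the cappable degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D25}
\keywords{r.e.~degrees, cappable degrees, prompt permitting, density}

\begin{abstract}
A recursively enumerable (r.e.) degree is cappable if it is $\bz$ or half of a minimal pair. These degrees form an ideal $\mathbf{M}$ in the upper semilattice $\mathbf{R}$ of r.e.\ degrees. We show that the quotient $\RM$ is dense, and that every countable partial order embeds into each of its nontrivial intervals.
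\end{abstract}

\maketitle

\section{Introduction}

In~\cite{AJSS}, Ambos-Spies, Jockusch, Shore and Soare decomposed the upper semilattice $\mathbf{R}$ of recursively enumerable (r.e.) degrees into a definable ideal and a filter. The ideal $\mathbf{M}$ consists of the \emph{cappable} degrees, that is, $\bz$ and the halves of minimal pairs. The filter consists of the promptly simple degrees. We call an r.e.\ set cappable if its degree is, and we write $[X]$ for the element of the quotient $\RM$ determined by an r.e.\ set $X$. Thus
\[
 [X]\le [Y]\iff X\le_T Y\oplus V\text{ for some cappable r.e.\ set }V.
\]

The study of $\RM$ was begun by Schwarz~\cite{Schwarz} in 1984. He transferred the Friedberg--Muchnik theorem and the Sacks splitting theorem to $\RM$, and he showed that it has neither minimal pairs nor minimal nonzero elements. Yi~\cite{Yi} later refuted Shoenfield's conjecture for $\RM$. Sui and Zhang~\cite{SZ} showed that its consequence on cupping nevertheless holds there, and in~\cite{ZS} they obtained a local noncupping theorem.

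Schwarz's result on minimal elements is the analogue of the Sacks density theorem~\cite{Sacks} for intervals with bottom $\bz$. To our knowledge, density for arbitrary intervals has remained open since then. We prove it in the following form.

\begin{theorem}[Main]\label{thm:main}
$\RM$ is dense. Moreover, if $\bb<\ba$ in $\RM$, then the recursive subsets of $\omega$, ordered by inclusion, embed as an upper semilattice into the open interval $(\bb,\ba)$.
\end{theorem}

There is a recursive partial order into which all countable partial orders embed, and its principal ideals are recursive sets. Hence every countable partial order embeds into $(\bb,\ba)$. Taking $\ba$ to be the greatest element, we also see that $\mathbf{M}$ together with finitely many degrees never generates a maximal proper ideal of $\mathbf{R}$.

The obstacle to repeating Sacks's proof is that its requirements now range over cappable sets, which a construction cannot recognize. Suppose that we want $[B]<[B\oplus C]<[A]$. The preservation strategy for $\Phi(B\oplus C\oplus V)\ne A$ may impose an infinite restraint if $A\le_T B\oplus V$. The coding strategy for $\Psi(B\oplus Z)\neq C$ may copy all of $A$ into $C$ if $A\le_T B\oplus Z$. Such $V$ and $Z$ are not cappable, so the damage comes from requirements that did not need attention.

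We deal with this in three steps. First, we choose $B$ high and promptly simple, and we code only when $B$ permits. A column of $C$ in which every strategy is finitary is then recursive in $B$. Second, each coding location is chosen from a long list by the pigeonhole principle. This ensures that finitely many infinitary strategies cannot help to compute $A$. Third, if $B\oplus C$ does compute $A$ with the help of a cappable set, then all but finitely many columns are switched off, and these columns have a cappable union.

Several ingredients come from earlier work. The coding is a variant of that of Sacks~\cite{Sacks}. Deriving density from an index set calculation and the recursion theorem is an idea of Yates~\cite{Yates}; see~\cite[Chapter~XII]{Soare}. The restraint in Subsection~\ref{sec:tree} is of the kind familiar from minimal pair constructions~\cite{Lachlan}.

\section{Toward the construction}

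\subsection{Preliminaries and conventions}
Our notation follows~\cite{Soare}. The pairing function is increasing in each argument and satisfies $\langle e,y\rangle\ge e,y$. We write $X^{[e]}=X\cap\{\langle e,y\rangle\mid y\in\omega\}$ for the $e$th \emph{column} of $X$, and $X^{[\le n]}=\bigcup_{e\le n}X^{[e]}$.

The \emph{use} of a computation exceeds its argument and all numbers queried. When the oracle is a join, the use applies to each component separately. A set $X$ with a recursive enumeration $(X_s)$ is \emph{settled below $u$ at $s$} if $X_s\res u=X\res u$. A number $y$ \emph{enters $W_k$ at $s$} if $y\in W_{k,s}\setminus W_{k,s-1}$.

We rely on three known theorems.

\begin{theorem}[Ambos-Spies, Jockusch, Shore and Soare~\cite{AJSS}]\label{thm:ajss}
The cappable degrees form an ideal of $\mathbf{R}$. An r.e.\ set $X$ with a recursive enumeration $(X_s)$ is noncappable if and only if there is a recursive function $p$, with $p(s)\ge s$, such that for every infinite $W_k$,
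\[
 \exists y\,\exists s\,\bigl[\,y\text{ enters }W_k\text{ at }s\ \text{ and }\ X_s\res y\ne X_{p(s)}\res y\,\bigr].
\]
\end{theorem}

We call such a $p$ a \emph{promptness function} for $X$. Being an index of a promptness function is a $\Pi_3$ property, so being noncappable is $\Sigma_4$.

\begin{theorem}[Lachlan~\cite{Lachlan}]\label{thm:high}
There is a minimal pair of high r.e.\ degrees. In particular, there is a high cappable set.
\end{theorem}

\begin{theorem}[Schwarz~\cite{Schwarz}]\label{thm:schwarz}
$\RM$ has no minimal nonzero element.
\end{theorem}

The following routine consequence of Theorem~\ref{thm:ajss} takes care of all questions of timing.

\begin{lemma}\label{lem:test}
Let $X$ be noncappable, with recursive enumeration $(X_s)$, and let $\tau(k,s)$ be a recursive function. There is a recursive $p$, with $p(s)\ge s$, such that whenever $\tau(k,\cdot)$ is unbounded, there are infinitely many $s$ with
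\[
 X_s\res\tau(k,s)\ne X_{p(s)}\res\tau(k,s).
\]
\end{lemma}

\begin{proof}
Let $p_0$ be a promptness function for $X$. At each stage $s\ge k+l$, enumerate $\tau(k,s)$ into a set $U_{k,l}$. The Slowdown Lemma~\cite[XIII.1.5]{Soare} gives a recursive $g$ such that $W_{g(k,l)}=U_{k,l}$ and each element appears in $W_{g(k,l)}$ strictly later than in $U_{k,l}$. Let $s^+\geq s$ be the first stage by which $\tau(k,s)\in W_{g(k,l)}$ for all $k,l$ with $k+l\le s$. Put $p(s)=\max\{p_0(t)\mid t\le s^+\}$.

Suppose that $\tau(k,\cdot)$ is unbounded, and fix $l$. Some $y$ enters $W_{g(k,l)}$ at a stage $t$ with $X_t\res y\ne X_{p_0(t)}\res y$. Let $s\ge k+l$ be the stage at which $y$ first appeared in $U_{k,l}$. Then $y=\tau(k,s)$ and $s<t\le s^+$, so $X_s\res y\neq X_{p(s)}\res y$. Since $l$ was arbitrary, there are infinitely many such $s$.
\end{proof}

\subsection{Requirements}\label{sec:req}
Fix $\bb<\ba$ in $\RM$. By Theorem~\ref{thm:schwarz}, we may shrink the interval and assume $\bb\ne\bz$. Take r.e.\ sets $B_*$ and $A_*$ representing $\bb$ and $\ba$, take a high cappable set $Y$, and put
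\[
 B=B_*\oplus Y,\qquad A=A_*\oplus B.
\]
Then $[B]=\bb$, $[A]=\ba$, $B\le_T A$, and $B$ is high and noncappable. Since $\ba\nleq\bb$,
\begin{equation}\label{eq:hyp}
 A\nleq_T B\oplus V\quad\text{for every cappable }V.
\end{equation}
Fix recursive enumerations of $A$ and $B$, with $A_s\subseteq[0,s)$.

Let $(\Phi_n,V_n)_{n\in\omega}$ list effectively all pairs of a Turing functional and an r.e.\ set. Let $(i_n,\Psi_n,Z_n)_{n\in\omega}$ list effectively all triples of a number, a Turing functional and an r.e.\ set. We build an r.e.\ set $C\le_T A$, divided into the pieces
\[
 C_i=\bigcup\{C^{[\langle n,q\rangle]}\mid i_n=i,\ q\in\omega\}.
\]
Writing $\widehat C_i=C\setminus C_i$, the requirements are:
\begin{itemize}
\item $N_n$: if $V_n$ is cappable, then $\Phi_n(B\oplus C\oplus V_n)\ne A$;
\item $P_n$: if $Z_n$ is cappable, then $\Psi_n(B\oplus\widehat C_{i_n}\oplus Z_n)\ne C_{i_n}$.
\end{itemize}
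Each column $\langle n,q\rangle$ is an attempt at $P_n$. The number $q$ is a guess at a witness to the truth of $N_0,\dots,N_n$.

\subsection{The tree of restraints}\label{sec:tree}
Columns with a wrong guess will be recursive. To make their union cappable, we use a restraint that is fixed before the construction begins.

\begin{lemma}\label{lem:restraint}
There is a recursive function $R(e,s)$ with the following properties.
\begin{enumerate}
\item $\liminf_s R(e,s)<\infty$ for every $e$.
\item Let $T$ have a recursive enumeration $(T_s)$ in which every element of $T^{[e]}_{s+1}\setminus T_s$ exceeds $R(e,s)$. If every column of $T$ is recursive, then $T$ is cappable.
\end{enumerate}
\end{lemma}

\begin{proof}
We define uniformly recursive paths $\delta_s\in 2^\omega$, and call $s$ an \emph{$\alpha$-stage} if $\alpha\subset\delta_s$. Suppose that $\alpha=\delta_s\res n$ has been defined. Let $u=t+1$ for the last $\alpha0$-stage $t<s$, with $u=0$ if there is none. Put $\delta_s(n)=0$ if $\varphi_n(u)$ converges within $s$ steps to a value less than $s$, and put $\delta_s(n)=1$ otherwise.

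Let $R(e,s)=t+1$ for the last $t<s$ such that $\delta_t\res e$ is lexicographically less than $\delta_s\res e$, with $R(e,s)=0$ if there is none. Let $\rho$ be the leftmost path all of whose initial segments have infinitely many stages. Then $R(e,s)$ is constant on all sufficiently large $(\rho\res e)$-stages, which proves (1).

For (2), consider triples $k=(\alpha,s^*,d)$. If $u>s^*$ and $u-1$ is an $\alpha0$-stage, let $\tau(k,u)$ be the greatest $y\le u$ such that, for all $c<y$, $\varphi_d(c)$ converges within $u$ steps to $T_u^{[\le|\alpha|]}(c)$. For all other $u$, let $\tau(k,u)=0$. Suppose that $T$ is noncappable, and let $p=\varphi_n$ be given by Lemma~\ref{lem:test} for $T$ and $\tau$.

Put $\alpha=\rho\res n$. Choose $s^*$ so that no $\delta_s$ with $s\ge s^*$ passes to the left of $\alpha$. Choose $d$ so that $\varphi_d$ is the characteristic function of $T^{[\le n]}$, and let $k=(\alpha,s^*,d)$. As $\varphi_n$ is total, there are infinitely many $\alpha0$-stages, so $\tau(k,\cdot)$ is unbounded.

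Let $u$ be any stage with $\tau(k,u)>0$. By the choice of $d$, the set $T^{[\le n]}$ is settled below $\tau(k,u)$ at $u$. No $s\in[u,p(u)]$ is an $\alpha0$-stage, so for these $s$ the path $\delta_s$ lies to the right of $\alpha0$. Hence $R(e,s)\ge u\ge\tau(k,u)$ for all $e>n$ and $s\in[u,p(u)]$. It follows that $T_u$ and $T_{p(u)}$ agree below $\tau(k,u)$. This contradicts the choice of $p$.
\end{proof}

\section{Parameters}

The parameters in this section determine when a strategy may act and how large its witnesses must be. They come from the highness of $B$.

\begin{lemma}[Markers]\label{lem:marker}
Let $H(d)$ be a $\Pi_3$ predicate. There are a recursive function $m(d,x,s)$, nondecreasing in $x$ and in $s$, and a partial $B$-recursive function $h(d,x)$ such that:
\begin{enumerate}
\item if $h(d,x)\downarrow$, then $m(d,x,s)\le h(d,x)$ for all $s$;
\item if $h(d,x)\uparrow$, then $\lim_s m(d,x,s)=\infty$, and $h(d,x')\uparrow$ for all $x'\ge x$;
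\item $H(d)$ holds if and only if $h(d,\cdot)$ is total.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\emptyset''\le_T B'$, the predicate $H$ is $\Pi_2$ in $B$. So there is a functional $\Xi$ such that $H(d)$ holds exactly when $\Xi(B;d,x)\downarrow$ for all $x$. Fix $d$ and $x$. Call $t$ \emph{good at $s\ge t$} if $\Xi(B;d,x')[t]\downarrow$ for all $x'\le x$, and $B_t$ and $B_s$ agree below the uses of these computations. Let $m(d,x,s)$ be the least $t\le s$ that is good at $s$, or $s$ if there is none. Let $h(d,x)$ be the least $t$ that is good at every $s\ge t$.

With oracle $B$ one can search for $h(d,x)$, and it exists exactly when $\Xi(B;d,x')\downarrow$ for all $x'\le x$. A stage that has ceased to be good never becomes good again, and a stage good for $x$ is good for all smaller $x$. The stated properties follow.
\end{proof}

\subsection{Requests and turns}
A \emph{$P$-strategy in column $e$} is a pair $\sigma=(e,j)$, where $j=\langle r,k\rangle$. It will try to meet the condition of Theorem~\ref{thm:ajss} for the single set $W_k$. Put $w_k(s)=\max(W_{k,s}\cup\{0\})$.

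\begin{definition}
A stage $s$ is \emph{open} for $\sigma=(e,\langle r,k\rangle)$ if $R(e,s)\le r$. It is a \emph{request stage} of $\sigma$ if it is open, $w_k(s)>0$, and $w_k(s)>w_k(s')$ for every open $s'<s$.
\end{definition}

\begin{lemma}[Opportunities]\label{lem:opp}
There are uniformly recursive sets $O(\sigma,x)$, consisting of request stages of $\sigma$, and a partial $B$-recursive function $\beta(\sigma,x)$ such that:
\begin{enumerate}
\item if $\beta(\sigma,x)\downarrow$, then $O(\sigma,x)\subseteq[0,\beta(\sigma,x))$;
\item if $\beta(\sigma,x)\uparrow$, then $O(\sigma,x)$ is infinite;
\item if $\sigma$ has finitely many request stages, then $\beta(\sigma,\cdot)$ is total; otherwise $\beta(\sigma,x)\uparrow$ for almost all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:marker} to the $\Sigma_2$ predicate ``$\sigma$ has finitely many request stages'', obtaining $m'$ and $h'$. Let $\tau((\sigma,x),s)$ be $m'(\sigma,x,s)$ if $s$ is a request stage of $\sigma$, and $0$ otherwise. Let $p$ be given by Lemma~\ref{lem:test} for $B$ and $\tau$, and put
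\[
 O(\sigma,x)=\{s\mid B_s\res\tau((\sigma,x),s)\ne B_{p(s)}\res\tau((\sigma,x),s)\}.
\]
Let $\beta(\sigma,x)$ be the first stage at which $B$ is settled below $h'(\sigma,x)$; it is undefined if $h'(\sigma,x)$ is. Then (1) and (3) follow from Lemma~\ref{lem:marker}. If $h'(\sigma,x)\uparrow$, then $\sigma$ has infinitely many request stages and $\lim_s m'(\sigma,x,s)=\infty$. So $\tau((\sigma,x),\cdot)$ is unbounded, which gives (2).
\end{proof}

\begin{definition}
Let $\sigma=(e,j)$ and $x>e,j$. The \emph{$x$-turn} of $\sigma$ is the least $s\in O(\sigma,x)$ with $x\in A_s$, if there is one. For $x\le\max(e,j)$ there is no $x$-turn.
\end{definition}

At each stage $s$ we can effectively list the finitely many pairs $(\sigma,x)$ for which $s$ is the $x$-turn of $\sigma$.

\begin{lemma}\label{lem:turn}
Given $\sigma$, $x$ and the value $A(x)$, one can decide with oracle $B$ whether $\sigma$ has an $x$-turn, and find it if it exists.
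\end{lemma}

\begin{proof}
Let $\sigma=(e,j)$. There is no turn unless $x\in A$ and $x>e,j$. In that case, search simultaneously for the turn and for the value $\beta(\sigma,x)$. By Lemma~\ref{lem:opp}, one of the searches ends, and $\beta(\sigma,x)$ bounds the turn when it is defined.
\end{proof}

\subsection{Active columns}\label{sec:active}
Consider the statement
\[
 S(z,n):\quad N_0,\dots,N_n\text{ all hold when $C$ is replaced by }W_z.
\]
It is $\Sigma_4$, because noncappability is $\Sigma_4$ and the failure of a given reduction between r.e.\ sets is $\Sigma_3$. So there are sets $E_{z,n}$, uniformly r.e.\ in $\emptyset''$, such that $S(z,n)$ holds exactly when $E_{z,n}$ is finite. Fix uniformly $\emptyset''$-recursive enumerations of them. Let $H(z,\langle n,q\rangle)$ say that nothing enters $E_{z,n}$ after step $q$, and that either $q=0$ or something enters at step $q$. Then $H$ is $\Pi_1$ in $\emptyset''$, hence $\Pi_3$. It holds for exactly one $q$ if $S(z,n)$ is true, and for no $q$ otherwise.

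Let $m(z,e,x,s)$ and $h(z,e,x)$ be given by Lemma~\ref{lem:marker} for this $H$. The construction in the next section uses $z$ only through the total recursive function $m$, so it enumerates a set $C$ uniformly in $z$. By the recursion theorem we fix $z$ with $W_z=C$, and we drop $z$ from the notation.

\begin{definition}
Column $e$ is \emph{active} if $H(e)$ holds.
\end{definition}

Thus, if all $N$-requirements hold, then for each $n$ some column $\langle n,q\rangle$ is active. If some $N$-requirement fails, then only finitely many columns are active.

\section{Strategies and construction}

Several numbers may enter $C$ during one stage, one after another. A computation marked $[s]$ is run for $s$ steps. It uses the stage $s$ approximations to the given sets, together with $C$ as it stands at that moment.

\subsection{$N$-strategies}
An \emph{$N$-strategy} is a pair $(g,y)$, where $g$ codes a number $n$ and a finite set $F$ of $P$-strategies. At any time it \emph{holds} at most one computation of $\Phi_n(B\oplus C\oplus V_n;y)$. It is updated at stage $s$ as follows.
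\begin{enumerate}
\item If it holds a computation with use $v$, it releases that computation if one of the following has happened since it was adopted:
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} $B$ or $V_n$ has changed below $v$;
\item\label{R2} a $P$-strategy outside $F$ has enumerated a number below $v$;
\item\label{R3} a $P$-strategy in $F$ has enumerated a number below $v$ at an $x$-turn with $x<y$.
\end{enumerate}
\item If it now holds nothing and $\Phi_n(B\oplus C\oplus V_n;y)[s]\downarrow$, it adopts this computation.
\end{enumerate}

\begin{remark*}
A held computation need not be valid. It is kept when a member of $F$ injures it at an $x$-turn with $x\ge y$. Its use is not a restraint: it only influences which witness a $P$-strategy picks.
\end{remark*}

\subsection{$P$-strategies}
Let $\sigma=(e,j)$, where $e=\langle n,q\rangle$ and $j=\langle r,k\rangle$, and write $i=i_n$. The strategy may at some stage be declared \emph{finished}, and this status is permanent. Let $\ell(\sigma,s)$ be the greatest $t\le s$ which is a request stage of some $(e,j')$, $j'<j$, that is not finished at $t$. Let $\ell(\sigma,s)=0$ if there is no such $t$. The \emph{floor} is
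\[
 \fl(\sigma,x,s)=\max\{\langle e,x^3\rangle,\ m(e,x,s),\ \ell(\sigma,s)\}.
\]

\begin{definition}
Let $L=(x+1)^2$. An \emph{$x$-ladder} for $\sigma$, at a moment during stage $s$, is a sequence
\[
 c_0<u_0\le c_1<u_1\le\dots\le c_L<u_L
\]
such that at that moment:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} each $c_l$ lies in $\omega^{[e]}\setminus C$, and $c_0>\fl(\sigma,x,s)$;
\item\label{L2} $\Psi_n(B\oplus\widehat C_i\oplus Z_n;y)[s]\downarrow=C_i(y)$ for all $y\le c_L$, and $u_l$ is the use of the computation at $c_l$;
\item\label{L3} $u_L\le w_k(s)$.
\end{enumerate}
\end{definition}

At its $x$-turn, $\sigma$ acts as follows.
\begin{enumerate}
\item If $\sigma$ is finished or has no $x$-ladder, it does nothing.
\item Otherwise it takes an $x$-ladder with $c_L$ least. The $N$-strategies $(g,y)$ with $g,y\le x$ hold at most $L$ computations, and the $L+1$ open intervals $(c_l,u_l)$ are disjoint. Let $l$ be least such that $(c_l,u_l)$ contains none of the uses of those computations. Then $\sigma$ enumerates $c_l$ into $C$.
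\end{enumerate}
We call the action in (2) an \emph{attack} with \emph{witness} $c=c_l$ and \emph{use} $u=u_l$. If some $(g,y)$ with $g,y\le x$ holds a computation with use $v$ at that moment, then the choice of $l$ gives
\begin{equation}\label{eq:ladder}
 c<v\ \Longrightarrow\ u\le v.
\end{equation}

The attack is \emph{answered} at the first later stage at whose beginning one of $B$, $\widehat C_i$ and $Z_n$ has changed below $u$ since the attack. If $Z_n$ has changed below $u$ by then, the attack is \emph{successful}, and $\sigma$ is declared finished.

\begin{remark*}
A successful attack produces a change in $Z_n$ of the kind required by Theorem~\ref{thm:ajss}. An answered attack that is unsuccessful may injure a held computation. By~\eqref{eq:ladder}, it is then followed by another change in $B$ or $C$ below the use of that computation.
\end{remark*}

\subsection{Construction}
We start with $C$ empty. Stage $s$ has three steps.
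\begin{enumerate}
\item Determine which attacks are answered at $s$, and declare finished the strategies whose attacks are successful.
\item Update the $N$-strategies $(g,y)$ with $g,y\le s$.
\item Go through the pairs $(\sigma,x)$ for which $s$ is the $x$-turn of $\sigma$, in order of their codes, and let $\sigma$ act at its $x$-turn.
\end{enumerate}

\section{Verification}

If $\sigma=(e,j)$, with $j=\langle r,k\rangle$, enumerates $c$ at its $x$-turn $s$, then $s$ is open for $\sigma$. Hence
\begin{equation}\label{eq:sizes}
 R(e,s)\le r\le j<x<c\qquad\text{and}\qquad e<x.
\end{equation}

\begin{definition}
A $P$-strategy is \emph{persistent} if it has infinitely many request stages and is never finished. If column $e$ has a persistent strategy, its \emph{leader} is the persistent $(e,j)$ with $j$ least.
\end{definition}

\subsection{Complexity of the columns}

\begin{lemma}\label{lem:basic}
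\begin{enumerate}
\item $C\le_T A$.
\item $\omega^{[e]}\setminus C$ is infinite for every $e$.
\item If an attack in column $e=\langle n,q\rangle$ is never answered, then $C^{[e]}$ is finite and $\Psi_n(B\oplus\widehat C_{i_n}\oplus Z_n)\ne C_{i_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{eq:sizes}, a number $c$ can be enumerated only at an $x$-turn of some $(e,j)$ with $e,j<x<c$. Since $B\le_T A$, Lemma~\ref{lem:turn} lets $A$ find all these turns.

(2) Because of the floor, a number $\langle e,y\rangle$ with $y\le x^3$ can be enumerated only at an $x'$-turn of some $(e,j)$ with $j<x'<x$. There are at most $x^2$ such turns, and each contributes at most one number.

(3) Let $c$ be the witness. The computation of $\Psi_n$ at $c$ has value $0$ and remains valid forever, while $c\in C_{i_n}$. This gives the inequality. By~\ref{L2}, every later ladder in column $e$ has $c_L<c$, so $C^{[e]}$ is finite.
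\end{proof}

\begin{lemma}\label{lem:columns}
\begin{enumerate}
\item If column $e$ is not active, then $C^{[e]}$ is recursive.
\item If column $e$ has no leader, then $C^{[e]}\le_T B$.
\item If column $e$ has a leader, then the numbers enumerated by the other strategies in column $e$ form a recursive set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:marker}, there is $x_0$ with $\lim_s m(e,x_0,s)=\infty$. There are only finitely many $x$-turns with $x<x_0$. Any other witness enumerated in column $e$ at stage $s$ exceeds $m(e,x_0,s)$, which is a recursive, nondecreasing and unbounded function of $s$.

(2) Given $c$, consider each pair $j<x<c$. With oracle $B$, search simultaneously for a stage at which $(e,j)$ is finished and for the value $\beta((e,j),x)$. Since $(e,j)$ is not persistent, one of the searches ends, by Lemma~\ref{lem:opp}(3). Either result bounds the stage of any attack made by $(e,j)$ at its $x$-turn. So $B$ computes a stage after which $c$ cannot enter $C$.

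(3) Let $(e,j)$ be the leader. A strategy $(e,j')$ with $j'<j$ either finishes or has finitely many request stages, so it attacks finitely often. A witness enumerated at stage $s$ by any $(e,j')$ with $j'>j$ exceeds the last request stage $t\le s$ of $(e,j)$. This lower bound is again recursive, nondecreasing and unbounded in $s$.
\end{proof}

\subsection{Success of $P$-strategies}

\begin{lemma}\label{lem:P}
Let $e=\langle n,q\rangle$ be active, let $i=i_n$, and suppose that $\Psi_n(B\oplus\widehat C_i\oplus Z_n)=C_i$. Then either $Z_n$ is noncappable or $A\le_T B\oplus C\oplus Z_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(3), every attack in column $e$ is answered.

\textbf{Case 1.} Column $e$ has no leader. We show that $Z_n$ has a promptness function. By Lemma~\ref{lem:restraint}(1), fix $r$ with $R(e,s)\le r$ for infinitely many $s$. Given $t$, find the least $s\ge t$ with $R(e,s)\le r$. Let $p(t)$ be the first stage after $s$ by which all attacks made in column $e$ at stage $s$ are answered. Then $p$ is total and recursive.

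Let $W_k$ be infinite. The strategy $\sigma=(e,\langle r,k\rangle)$ has infinitely many request stages and is not persistent. So it makes a successful attack, say at stage $s$ and with use $u$. By~\ref{L3}, $u\le y$, where $y=w_k(s)$. Let $y$ enter $W_k$ at $t$. As $s$ is a request stage of $\sigma$, it is the first open stage that is $\ge t$. Thus the attack is answered by stage $p(t)$, and $Z_n$ changes below $u$ between $s$ and $p(t)$. Therefore $Z_{n,t}\res y\ne Z_{n,p(t)}\res y$. By Theorem~\ref{thm:ajss}, $Z_n$ is noncappable.

\textbf{Case 2.} Column $e$ has a leader $\sigma=(e,j)$, where $j=\langle r,k\rangle$. We compute $A$ from $B\oplus C\oplus Z_n$. Since $\sigma$ has infinitely many request stages, $W_k$ is infinite. By Lemma~\ref{lem:opp}, $O(\sigma,x)$ is infinite for almost all $x$. It suffices to treat such $x$ with $x>e,j$.

No $(e,j')$ with $j'<j$ is persistent, so $\ell(\sigma,s)$ is bounded by a constant. As column $e$ is active, $h(e,\cdot)$ is total. Hence $B$ computes from $x$ a number $f$ with $\fl(\sigma,x,s)\le f$ for all $s$.

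Using the oracle and Lemma~\ref{lem:basic}(2), find
\[
 f<c_0<u_0\le c_1<\dots\le c_L<u_L,\qquad L=(x+1)^2,
\]
where $c_l\in\omega^{[e]}\setminus C$ and $u_l$ is the true use of $\Psi_n$ at $c_l$. Next find a stage $s_0$ at whose beginning:
\begin{itemize}
\item $C$ is settled below $c_L+1$;
\item the true computations of $\Psi_n$ at all $y\le c_L$ have converged, and their oracles are settled below their uses;
\item $w_k(s_0)\ge u_L$.
\end{itemize}
From stage $s_0$ on, the displayed numbers $c_l,u_l$ always form an $x$-ladder for $\sigma$.

Suppose that $x\in A\setminus A_{s_0}$. Since $O(\sigma,x)$ is infinite, $\sigma$ has an $x$-turn, and it comes after $s_0$. At that turn $\sigma$ is unfinished and has an $x$-ladder. As it chooses a ladder whose last witness is least, it enumerates a new number $c\le c_L$. This contradicts the choice of $s_0$. Therefore $A(x)=A_{s_0}(x)$.
\end{proof}

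\subsection{Success of $N$-strategies}

\begin{lemma}\label{lem:N}
Let $F$ be a finite set of $P$-strategies all of whose attacks are answered and unsuccessful. Let $G$ be the set of numbers enumerated by $P$-strategies outside $F$. If $\Phi_n(B\oplus C\oplus V_n)=A$, then $A\le_T B\oplus G\oplus V_n$.
\end{lemma}

\begin{proof}
Let $g$ code $n$ and $F$, and let $y\ge g$.

\medskip\noindent
\emph{Claim 1. The strategy $(g,y)$ eventually holds a computation that it never releases.}

From some stage on, the true computation $\Phi_n(B\oplus C\oplus V_n;y)$ is present and its oracles are settled below its use. If $(g,y)$ is without a computation during any later update, it adopts the true one. None of \ref{R1}--\ref{R3} can occur after that.

\medskip\noindent
\emph{Claim 2. A computation that $(g,y)$ never releases has value $A(y)$.}

Let $v$ be its use. By~\ref{R1}, neither $B$ nor $V_n$ changes below $v$ after the adoption. It is enough to show the same for $C$.

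Suppose otherwise, and consider the \emph{last} attack after the adoption that has a witness $c<v$. Let $u$ be its use. By~\ref{R2} and~\ref{R3}, the attack is made by a member of $F$ at an $x$-turn with $x\ge y\ge g$. So~\eqref{eq:ladder} applies and gives $u\le v$. The attack is answered and unsuccessful, so afterwards $B$ or $C$ changes below $u$. A change in $B$ has been excluded. A change in $C$ would be a later attack with witness below $v$. This contradiction proves the claim.

\medskip
We now compute $A(y)$ for $y\ge g$ by recursion on $y$, with $A\res g$ given as finite information. From $A\res y$ and $B$, Lemma~\ref{lem:turn} yields a stage $s_y$ greater than all $x$-turns of members of $F$ with $x<y$. With oracle $B\oplus G\oplus V_n$, search for a stage $t\geq s_y$ such that:
\begin{itemize}
\item after its update at stage $t$, the strategy $(g,y)$ holds a computation, with use $v$ say;
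\item $B$, $G$ and $V_n$ are settled below $v$ at the beginning of stage $t$.
\end{itemize}
By Claim~1, the search ends. None of \ref{R1}--\ref{R3} can occur after this update, so the computation is never released. By Claim~2, its value is $A(y)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{lemma}\label{lem:allN}
Every requirement $N_n$ is satisfied.
\end{lemma}

\begin{proof}
Suppose that $V_n$ is cappable and $\Phi_n(B\oplus C\oplus V_n)=A$. By Subsection~\ref{sec:active}, only finitely many columns are active. So the union $T$ of the inactive columns of $C$ is r.e., with the enumeration inherited from the construction. By Lemma~\ref{lem:columns}(1) and~\eqref{eq:sizes}, it satisfies the hypotheses of Lemma~\ref{lem:restraint}(2). Hence $T$ is cappable.

Let $F$ consist of the leaders of those active columns $e$ that have a leader and for which $C^{[e]}$ is infinite. This is a finite set. The attacks of its members are answered, by Lemma~\ref{lem:basic}(3), and they are unsuccessful because leaders never finish. Let $G$ be as in Lemma~\ref{lem:N}.

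For each active $e$, the set $G^{[e]}$ is recursive in $B$: either $C^{[e]}$ is finite, or part (2) or (3) of Lemma~\ref{lem:columns} applies. On the remaining columns $G$ agrees with $T$. Thus $G\le_T B\oplus T$, and Lemma~\ref{lem:N} gives
\[
 A\le_T B\oplus T\oplus V_n.
\]
Since $\mathbf{M}$ is an ideal, $T\oplus V_n$ is cappable. This contradicts~\eqref{eq:hyp}.
\end{proof}

\begin{lemma}\label{lem:allP}
Every requirement $P_n$ is satisfied.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:allN}, some column $\langle n,q\rangle$ is active. If $P_n$ failed, then $Z_n$ would be cappable, and Lemma~\ref{lem:P} would give $A\le_T B\oplus C\oplus Z_n$. This would violate an $N$-requirement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a recursive set $I\subseteq\omega$, put
\[
 \bc_I=\Bigl[B\oplus C_0\oplus\bigcup_{i\in I}C_{i+1}\Bigr].
\]
The pieces $C_i$ lie in disjoint, uniformly recursive sets. Hence $\bc_{I\cup J}=\bc_I\vee\bc_J$ and $\bb\le\bc_I\le[B\oplus C]$. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:allN}, we have $[B\oplus C]<\ba$. By Lemma~\ref{lem:allP},
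\[
 [C_i]\nleq[B\oplus\widehat C_i]\qquad\text{for every }i.
\]
The case $i=0$ gives $\bb<\bc_I$. If $i\in I\setminus J$, then $[C_{i+1}]\le\bc_I$ and $\bc_J\le[B\oplus\widehat C_{i+1}]$, so $\bc_I\nleq\bc_J$. Thus $I\mapsto\bc_I$ is the required embedding.
\end{proof}

\section{Finding the index of an intermediate degree}

The requirements are $\Sigma_4$ statements, but when $\bb\neq\bz$ an index of an intermediate set can be found with oracle $\emptyset'''$.

\begin{theorem}
There is a partial $\emptyset'''$-recursive function $f$ such that, whenever $\bz<[W_b]<[W_a]$, the value $f(a,b)$ is defined and $[W_b]<[W_{f(a,b)}]<[W_a]$.
\end{theorem}

\begin{proof}
Fix one high cappable set $Y$, and put $B=W_b\oplus Y$ and $A=W_a\oplus B$. In Lemma~\ref{lem:marker}, regard $a$ and $b$ as further arguments of $H$, and let $\Xi$ consult only $Y$. The markers are then uniform in $a$ and $b$. The function $R$ does not depend on $a$ or $b$.

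The only other datum needed by the construction is a promptness function for $B$, from which the sets $O(\sigma,x)$ are obtained effectively. Being an index of such a function is $\Pi_3$, so $\emptyset'''$ can search for one. The recursion theorem with parameters then gives an index of $C$. Let $f(a,b)$ be an index of $B\oplus C$.
\end{proof}

\begin{remark*}
The construction keeps the join of all the $C_i$ strictly below $\ba$. It therefore does not decide whether, for all $\bb<\ba$ in $\RM$, the element $\ba$ splits above $\bb$.
\end{remark*}

\end{document}
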